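\documentclass[preprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Hebbian Unlearning as a spectral flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations suggest that Hebbian Unlearning changes the eigenvalues of the Hopfield coupling matrix and leaves its eigenvectors almost untouched. We prove this for binary dreams of any fixed length, with arbitrarily weak noise, at every load $\alpha<1$. At large size the couplings stay close in operator norm to a deterministic function of the Hebbian matrix, and this function obeys a closed equation. The equation gives the distribution of the stabilities at all times. We then show that unlearning the noiseless binary response to white noise turns all the memories into fixed points for every $\alpha<1$. This local and unsupervised rule has no self-couplings. Its capacity is to be compared with the values $0.55$--$0.59$ measured for eigenvector dreaming and for the original algorithm.
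\end{abstract}

\maketitle

\section{Introduction}

A Hopfield network \cite{Hopfield} is made of $N$ spins $S_i=\pm1$, which interact through a symmetric matrix $J$ with zero diagonal and evolve by
\begin{equation}
S_i\gets\operatorname{sign}\Big(\sum_jJ_{ij}S_j\Big).
\end{equation}
We want it to store $P=\lfloor\alpha N\rfloor$ memories $\xi^\mu$, whose entries are independent unbiased signs. We take $0<\alpha<1$ throughout. The Hebbian couplings are
\begin{equation}
J^H=W-\frac PN I,\qquad W=\frac1N\sum_{\mu=1}^P\xi^\mu\xi^{\mu\top}.
\end{equation}
The spectrum of $W$ converges to the Marchenko--Pastur law $\rho$. This law has an atom of weight $1-\alpha$ at zero and a \emph{band} $[x_-,x_+]$, with $x_\pm=(1\pm\sqrt\alpha)^2$. Averages over $x\sim\rho$ are written $\av{\cdot}$. Operator and Frobenius norms are written $\|\cdot\|$ and $\|\cdot\|_F$.

The quality of storage is measured by the stabilities
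\begin{equation}
\Delta_i^\mu=\frac{\xi_i^\mu\,(J\xi^\mu)_i}{\sqrt{(J^2)_{ii}}},\qquad \Delta_{\min}=\min_{i,\mu}\Delta_i^\mu .
\end{equation}
When $\Delta_{\min}>0$ every memory is a fixed point. We call \emph{capacity} of an algorithm the supremum of the loads at which it achieves this. Hebb's rule does not achieve it at any $\alpha>0$, although it retrieves with a few errors up to $\alpha\approx0.14$ \cite{AGS}. The projector rule \cite{PGD,KS} achieves it for all $\alpha<1$, at the price of a matrix inversion. Hebbian Unlearning (HU) tries to repair $J^H$ by local updates, without seeing the memories again.

\section{Hebbian Unlearning with dreams of finite length}

In HU \cite{HFP,vH} the network relaxes from a random state, and the configuration it reaches, the \emph{dream}, is subtracted from the couplings. Simulations give a capacity of about $0.59$ \cite{BVMRZ,BCMM}. Benedetti, Carillo, Marinari and M\'ezard \cite{BCMM} observed numerically that HU acts mostly on the eigenvalues of $J$. They introduced two algorithms that subtract eigenvectors instead of dreams, EVdreaming and IEVdreaming, and measured capacities of about $0.55$ and $0.57$. They did not derive the spectral picture from the spin dynamics.

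The analytical work we know of also avoids that dynamics. Plakhov and Semenov \cite{PS} proved convergence to the projector for a linear rule, which subtracts real-valued fields and keeps the self-couplings. Refs.~\cite{DYD,FAB,Stojnic} study the kernel $W(I+cW)^{-1}$; the loads slightly above $1$ found there refer to retrieval with errors. Refs.~\cite{Nokura,TTK} use a high-temperature approximation of the dream correlations. Daydreaming \cite{Day} reaches $\alpha\approx1$ in simulations, but it presents the memories again at every step.

Here the dreams are binary and are produced by the nonlinear dynamics. We fix a number of steps $K\ge1$, an update probability $p\in(0,1]$, and noise parameters $\beta,\theta\in(0,\infty)$.

\begin{algorithm}[H]
\caption{HU with dreams of length $K$}\label{alg:HU}
\begin{algorithmic}
\State $J\gets J^H$
\For{each dream}
\State Draw $\sigma^0$ uniformly in $\{\pm1\}^N$.
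\For{$k=0$ to $K-1$}
\State $z^k\gets J\sigma^k+\theta\eta^k$, with $\eta^k$ a standard Gaussian vector.
\State Draw independent spins $\sigma_i^{k+1}$ of mean $(1-p)\sigma_i^k+p\tanh\beta z_i^k$.
\EndFor
\State $J\gets J-\frac\epsilon N(\sigma^K\sigma^{K\top}-I)$
\EndFor
\end{algorithmic}
\end{algorithm}

The dynamics is parallel for $p=1$ and approaches random sequential updating for small $p$. The original algorithm corresponds to $p,\theta\to0$ and $\beta,pK\to\infty$. We allow any fixed values of these parameters, but we take $N\to\infty$ first. We write $J^D$ for the couplings after $D$ dreams, and $t=\epsilon D/N$.

\section{Evolution of the spectrum}

\subsection{Correlations of one dream}

The mean update is governed by $C(J)=\E\,\sigma^K\sigma^{K\top}$, the average over one dream at fixed symmetric $J$. We first describe $C(J)$ for $J=f(W)$.

Let $\lambda=f(x)$ with $x\sim\rho$. The following matrices are indexed by the times $0,\dots,K$. From a strictly lower triangular $X$ and a positive semidefinite $\Sigma$, form
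\begin{equation}\label{eq:mf1}
\begin{gathered}
H(\lambda)=(I-\lambda X)^{-1},\qquad \Omega=\av{\lambda H}\av{H}^{-1},\\
U(\lambda)=(\lambda-\Omega)H,\qquad V(\lambda)=H(I-\Omega X),\qquad
Q=\av{U\Sigma U^\top+\theta^2VV^\top}.
\end{gathered}
\end{equation}
Now consider a single spin $\sigma=(\sigma^0,\dots,\sigma^K)$. It starts from a random sign and is updated as in Algorithm~\ref{alg:HU}, in the field
\begin{equation}\label{eq:mf2}
z=y+\Omega\sigma,\qquad y\sim\mathcal N(0,Q).
\end{equation}
Its response is $\chi_{kl}=\E\,\partial_{y^l}\E(\sigma^k|y)$. We close the equations by
\begin{equation}\label{eq:mf3}
X=\chi(I+\Omega\chi)^{-1},\qquad \Sigma=\E\,\nu\nu^\top,\qquad \nu=\sigma-Xz .
\end{equation}
This is an explicit recursion. The entries of $X$ and $\Sigma$ up to time $k$ determine those of $\Omega$ and $Q$, hence the spin up to time $k+1$, hence the next row of $X$ and $\Sigma$. Its output is a nonnegative polynomial of degree at most $2K$,
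\begin{equation}\label{eq:poly}
\cC_f(\lambda)=\big[H(\lambda)(\Sigma+\theta^2XX^\top)H(\lambda)^\top\big]_{KK}.
\end{equation}

\begin{proposition}\label{prop:C}
If $f$ is real analytic near the support of $\rho$, then $\|C(f(W))-\cC_f(f(W))\|\to0$ in probability.
\end{proposition}

Single-site equations of this type are familiar from the dynamical mean-field theory of invariant matrices \cite{OCW}, and the residual $\nu$ is modeled on orthogonal message passing \cite{MaPing}. Proposition~\ref{prop:C} concerns instead the full $N\times N$ matrix, for a given sample. It is related to the linear equivalence studied by Clark \cite{Clark} for graded networks with random couplings. Here the spins are binary and the couplings are Hebbian, and we need the operator norm in order to follow a diverging number of updates.

\subsection{The spectral flow}

\begin{theorem}\label{thm:flow}
The equation
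\begin{equation}\label{eq:flow}
\partial_tf_t(x)=1-\cC_{f_t}\big(f_t(x)\big),\qquad f_0(x)=x-\alpha,
\end{equation}
has a unique solution, defined for all $t\ge0$. Each $f_t$ is analytic and strictly increasing near the support of $\rho$. If $\epsilon\log N\to0$, then for every $T<\infty$ Algorithm~\ref{alg:HU} satisfies
\begin{equation}
\max_{D\le TN/\epsilon}\big\|J^D-f_{\epsilon D/N}(W)\big\|\to0\quad\text{in probability.}
\end{equation}
\end{theorem}

This gives a precise meaning to the observation of Ref.~\cite{BCMM}. The limiting eigenvalues move according to Eq.~\eqref{eq:flow} and never cross. For $0<a<a'\le\alpha$, the span of the top $aN$ eigenvectors of $J^D$ is asymptotically contained in the span of the top $a'N$ eigenvectors of $J^H$. The span of the top $P$ eigenvectors converges to that of the memories. Both facts follow from the Davis--Kahan inequality.

As an example, take $K=1$. Since $\av{f_t}=0$, the recursion gives
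\begin{equation}
\cC_f(\lambda)=1+2(1-p)\chi_{10}\lambda+\chi_{10}^2\big(\lambda^2-\av{f^2}\big),\qquad
\chi_{10}=p\beta\,\E\cosh^{-2}\beta y^0,
\end{equation}
with $y^0\sim\mathcal N(0,\av{f^2}+\theta^2)$. Let $k_c(x)=x/(1+cx)$. Using $\partial_ck_c=-k_c^2$, one checks that
\begin{equation}\label{eq:kernel}
f_t=\gamma\,(k_c-\av{k_c}),\qquad \dot c=\chi_{10}^2\gamma,\qquad \dot\gamma/\gamma=2\av{k_c}\dot c-2(1-p)\chi_{10},
\end{equation}
starting from $c=0$, $\gamma=1$. Binary dreams of one step thus generate exactly the kernel of Refs.~\cite{DYD,FAB}.

\section{Algorithm performance}

\subsection{Distribution of the stabilities}

Gaussian approximations of the stabilities of spectral rules are common; see for instance Ref.~\cite{ALF}. We need the following rigorous form.

\begin{proposition}\label{prop:stab}
Let $f$ be continuous with $\av{f^2}>0$, and let $\|J-f(W)\|\to0$ in probability. Then the empirical distribution of the $\Delta_i^\mu$ converges in probability to a Gaussian of mean $m/\sqrt{\av{f^2}}$ and variance $v/\av{f^2}$, where
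\begin{equation}
m=\av{xf}/\alpha,\qquad v=\av{xf^2}/\alpha-m^2 .
\end{equation}
The convergence is uniform over a compact family of functions $f$ if the hypothesis is.
\end{proposition}

Together with Theorem~\ref{thm:flow}, this gives the fraction of unstable spins at every time. The variance $v$ vanishes only if $f$ is constant on the band. Since $f_t$ is strictly increasing, Algorithm~\ref{alg:HU} has $\Delta_{\min}<0$ throughout any bounded interval of $t$, with probability tending to one. At large $N$ it can store the memories exactly only if $t$ diverges.

The proposition also limits IEVdreaming, which is stopped at the \emph{inversion}, when the negative eigenvalue becomes the largest in modulus. As $\epsilon\to0$ this algorithm produces $f(x)=\min(x,h)-\alpha+t$, with $\av{(x-h)_+}=t$ \cite{BCMM}. The band becomes flat at $h=x_-$, where the two eigenvalues would be $(1-\alpha)x_-$ and $-\alpha x_-$. For $\alpha>1/2$ the inversion therefore comes first, while $v>0$. So in the limit $N\to\infty$, $\epsilon\to0$ the capacity of IEVdreaming is at most $1/2$, and the measured $0.57$ is a finite-size value.

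\subsection{One-step dreaming}

Equation~\eqref{eq:kernel} suggests using very short dreams and letting $c$ diverge. In the next algorithm the dream is the response of the noiseless spins to a white-noise input. It can be viewed as a binary version, with zero diagonal, of the rule of Ref.~\cite{PS}.

\begin{algorithm}[H]
\caption{One-step dreaming}\label{alg:one}
\begin{algorithmic}
\State $J\gets J^H$
\For{each dream}
\State Draw a standard Gaussian vector $g$ and set $\sigma\gets\operatorname{sign}(Jg)$.
\State $J\gets J-\frac\epsilon N(\sigma\sigma^\top-I)$
\EndFor
\end{algorithmic}
\end{algorithm}

Define
\begin{equation}\label{eq:tc}
\gamma(c)=e^{2\av{\log(1+cx)}},\qquad t(c)=\frac\pi2\int_0^c\gamma(u)\Var_\rho(k_u)\,du .
\end{equation}

\begin{theorem}\label{thm:one}
Let $0<\alpha<1$ and $\epsilon\le N^{-4/3}$. After $D=\lfloor N\,t(\log N)/\epsilon\rfloor$ dreams of Algorithm~\ref{alg:one},
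\begin{equation}
\max_{i,\mu}\Big|\Delta_i^\mu-\sqrt{(1-\alpha)/\alpha}\,\Big|\to0\quad\text{in probability.}
\end{equation}
In particular, all the memories are fixed points with probability tending to one.
\end{theorem}

For $\epsilon=N^{-4/3}$ this takes $O(N^{7/3}\log N)$ dreams. To our knowledge, it is the first rule that uses only binary dreams and is shown to match the capacity and the stabilities of the projector rule.

\section{Analytical characterization of finite dreams}

\subsection{Standard tools}

We write $\lesssim$ for inequalities up to constants independent of $N$. We write $Y\prec Z$ if, for all $\delta,b>0$, one has $|Y|\le N^\delta Z$ outside an event of probability $N^{-b}$ for large $N$.

Let $\Gamma$ be a fixed contour in the right half-plane that surrounds the band, and let $G(\zeta)=(\zeta-W)^{-1}$. We use the local Marchenko--Pastur law and eigenvalue rigidity \cite{BEKYY} in the following form. With probability $1-N^{-b}$, for any $b$, the matrix $W$ has rank $P$ and its nonzero eigenvalues are within $N^{-1/2}$ of the band. Moreover, $G(\zeta)_{ij}-\av{(\zeta-x)^{-1}}\delta_{ij}\prec N^{-1/2}$ uniformly on $\Gamma$. If $a$ is analytic on and inside $\Gamma$, with an arbitrary value at $0$, it follows that
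\begin{equation}\label{eq:local}
a(W)=a(0)+\oint_\Gamma\frac{d\zeta}{2\pi i}\,[a(\zeta)-a(0)]\,G(\zeta),\qquad
a(W)_{ij}-\av a\delta_{ij}\prec N^{-1/2}.
\end{equation}

For smooth functions of a standard Gaussian vector $\omega$ we have \cite{Pisier,NP}
\begin{gather}
\|Y-\E Y\|_{L^q}\lesssim\big\||\nabla Y|\big\|_{L^q}\qquad(2\le q<\infty),\label{eq:poinc}\\
\Cov(Y,Z)=\int_0^1\E\,\nabla Y(\omega')\cdot\nabla Z(\omega)\,dr ,\label{eq:cov}
\end{gather}
where $\omega'$ is a copy of $\omega$ with correlation $r$. We also use a standard consequence of Eq.~\eqref{eq:cov} and Gaussian interpolation \cite{NP}. Let $\mathbf x(\omega)$ be a centered vector of fixed dimension with bounded Jacobian, and let $\tau=\int_0^1\nabla\mathbf x(\omega')\nabla\mathbf x(\omega)^\top dr$ be its \emph{Stein kernel}. For $\psi$ with polynomially bounded derivatives, $\E\psi(\mathbf x)$ differs from the Gaussian average with covariance $\bar\tau$ by $O(\|\tau-\bar\tau\|_{L^2})$.

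Finally, consider a martingale of symmetric $N\times N$ matrices, with increments of norm at most $b$ and predictable quadratic variation of norm at most $b'$. By the matrix Freedman inequality \cite{Tropp}, the probability that its norm ever exceeds $u$ is at most $2N\exp[-u^2/(2b'+2bu/3)]$.

\subsection{A smooth representation of binary dreams}

The first step removes the discreteness of the spins without any approximation. The splitting of the noise is inspired by Ref.~\cite{BB}. Let $J$ be symmetric with $\|J\|\le L$, and set $\kappa=\theta/(2L)$ and $B=(\theta^2-\kappa^2J^2)^{1/2}$.

\begin{lemma}\label{lem:smooth}
There are odd functions $F_k$, independent of $J$ and $N$, whose derivatives of every positive order are bounded, with the following property. Let $\omega=(w^k,g^k)_{k\le K}$ be independent standard Gaussian vectors, and define
\begin{equation}\label{eq:smooth}
s_i^k=F_k(w_i^{\le k},z_i^{<k}),\qquad z^k=Js^k+Bg^k .
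\end{equation}
Then $C(J)=\E\,s^Ks^{K\top}-\kappa^2I$.
\end{lemma}

\begin{proof}
Realize the noise as $\theta\eta^k=\kappa J\hat\eta^k+Bg^k$, with $\hat\eta^k$ and $g^k$ independent standard Gaussian vectors. Put $s^k=\sigma^k+\kappa\hat\eta^k$. Then $z^k=Js^k+Bg^k$, and the formula for $C(J)$ holds.

We claim that, given $(s^{<k},z^{<k})$, the spins $\sigma_i^k$ are independent with means $\tanh\ell_i^k$, where $\ell_i^0=0$ and
\begin{equation}\label{eq:filter}
\tanh\ell_i^{k+1}=(1-p)\tanh(\ell_i^k+s_i^k/\kappa^2)+p\tanh\beta z_i^k .
\end{equation}
Indeed, observing $s^k$ preserves independence and shifts $\ell_i^k$ by $s_i^k/\kappa^2$. Observing $z^k$ then gives no further information on $\sigma^k$, and the update acts site by site.

Equation~\eqref{eq:filter} reads $\ell^{k+1}=\frac12\log(n_+/n_-)$, where $n_\pm$ are nonnegative combinations of functions $1\pm\tanh$. Each derivative of $1\pm\tanh$ is bounded by a multiple of the function itself. Hence $\ell^{k+1}$ is an odd function of $(\ell^k,s^k,z^k)$ with bounded derivatives.

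Given the past, the $s_i^k$ are thus independent, each with the law of $\sigma+\kappa\hat\eta$, where $\E\sigma=\tanh\ell$ and $\ell=\ell_i^k$. As $a$ goes from $0$ to $1$, the density of $a\sigma+\kappa\hat\eta$ obeys a continuity equation with velocity $\E(\sigma\,|\,a\sigma+\kappa\hat\eta=u)=\tanh(\ell+au/\kappa^2)$. We can therefore sample $s_i^k$ as $u(1)$, where
\begin{equation}
du/da=\tanh(\ell+au/\kappa^2),\qquad u(0)=\kappa w_i^k .
\end{equation}
The value $u(1)$ is odd in $(\ell,w_i^k)$, and the variational equations show that its derivatives are bounded. Composing with Eq.~\eqref{eq:filter} gives $F_k$.
\end{proof}

By the chain rule, each $N\times N$ block of $\nabla s^k$ and $\nabla z^k$ is a finite sum of \emph{words}. These are products of $J$, $B$ and bounded diagonal matrices $\sD$, where $\sD_{ii}$ is a smooth function of the variables of site $i$. In particular all these Jacobians have bounded norm. For any word $M$ and fixed vector $v$, we get
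\begin{equation}\label{eq:grad}
|\nabla(Mv)_j|^2\lesssim\sum_{M=M'\sD M''}\ \sum_n(M'_{jn})^2(M''v)_n^2 ,
\end{equation}
where the first sum runs over the diagonal factors of $M$.

\begin{lemma}\label{lem:lip}
For symmetric $J,J'$ of norm at most $L$, one has $\|C(J)\|\lesssim1$ and $\|C(J)-C(J')\|\lesssim\|J-J'\|$.
\end{lemma}

\begin{proof}
For a unit vector $v$, the variable $v\cdot s^K$ is odd in $\omega$, hence centered. Equation~\eqref{eq:poinc} gives the first bound.

Next, every word satisfies, for all $q$,
\begin{equation}\label{eq:mom}
\sum_j\|(Mv)_j\|_{L^q}^2\lesssim1 .
\end{equation}
We use induction on the number of diagonal factors. The means contribute $|\E Mv|^2\lesssim1$. By Eqs.~\eqref{eq:poinc} and \eqref{eq:grad}, the fluctuations contribute a sum of terms
\[
\sum_n\|(M''v)_n\|_{L^{2q}}^2\sum_j\|(M'e_n)_j\|_{L^{2q}}^2,
\]
which involve shorter words.

Let a dot denote the derivative along the segment from $J$ to $J'$, at fixed $\omega$. Put $\delta=\|J-J'\|$. The power series of $B$ gives $\|\dot B\|\lesssim\delta$. We show by induction on $k$ that $v\cdot\dot s^k$ and $v\cdot\dot z^k$ are $O(\delta)$ in every $L^q$, uniformly in the unit vector $v$. They are odd, so it suffices to bound their gradients. These are sums of terms $v^\top M$ in which one factor of the word $M$ carries a dot. If that factor is $J$ or $B$, the term is $O(\delta)$. If $M=M'\dot\sD M''$, the squared $L^q$ norm of the term is at most a constant times
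\[
\sum_n\|(M'^\top v)_n\|_{L^{2q}}^2\,\|\dot\sD_{nn}\|_{L^{2q}}^2 .
\]
Since $|\dot\sD_{nn}|\lesssim\sum_{l<k}|\dot z_n^l|$, the induction hypothesis and Eq.~\eqref{eq:mom} bound this by $O(\delta^2)$. Finally, $v^\top\dot Cv=2\E(v\cdot s^K)(v\cdot\dot s^K)=O(\delta)$.
\end{proof}

\subsection{Separating the linear part}

Now let $J=f(W)$, take $L$ larger than $|f|$ on the support of $\rho$, and take $X,\Omega,\Sigma$ from Eqs.~\eqref{eq:mf1}--\eqref{eq:mf3}. For the system \eqref{eq:smooth}, define
\[
\tilde\nu=s-Xz,\qquad \tilde y=z-\Omega s,
\]
where $X$ and $\Omega$ act on the time index. Solving the linear relations gives
\begin{equation}\label{eq:linear}
s=H(J)(\tilde\nu+XBg),\qquad \tilde y=U(J)\tilde\nu+V(J)Bg .
\end{equation}
Substituting $z_i=\tilde y_i+\Omega s_i$ recursively in $F_k$ gives
\begin{equation}\label{eq:psi}
\tilde\nu_i^k=\Psi_k(w_i^{\le k},\tilde y_i^{<k}),
\end{equation}
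with $\Psi_k$ odd and with bounded derivatives. Our aim is to show that $\tilde\nu$ is a white noise.

The definitions imply $\av U=0$ and $\lambda V=U+\Omega$. Therefore
\begin{equation}\label{eq:Qt}
\tilde Q:=\av{U(\Sigma+\kappa^2I)U^\top+(\theta^2-\kappa^2\lambda^2)VV^\top}=Q-\kappa^2\Omega\Omega^\top .
\end{equation}
We call \emph{reference law} the single-site law in which $w\sim\mathcal N(0,I)$ and $\tilde y\sim\mathcal N(0,\tilde Q)$ are independent. Under this law,
\begin{equation}\label{eq:ref}
\E\,\partial_{\tilde y}\Psi=0,\qquad \E\,\Psi\Psi^\top=\Sigma+\kappa^2I .
\end{equation}
To see this, apply the argument of Lemma~\ref{lem:smooth} to one site. It realizes $s$ as $\sigma+\kappa\hat\eta$, where the spin $\sigma$ is driven by $z=\tilde y+\Omega s=y+\Omega\sigma$, with $y=\tilde y+\kappa\Omega\hat\eta$. By Eq.~\eqref{eq:Qt}, $y$ has covariance $Q$. So this is the process \eqref{eq:mf2}, and $\Psi=\nu+\kappa\hat\eta$. A constant shift of $\tilde y$ is a shift of $y$, and Eq.~\eqref{eq:mf3} gives $\E\,\partial_y\E(\nu|y)=\chi-X(I+\Omega\chi)=0$. This proves the first identity. Gaussian integration by parts then gives $\E\nu\hat\eta^\top=0$, which proves the second.

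\subsection{Averages of words}

We fix memories for which the errors in the local law are at most $N^{-1/3}$, and average over $\omega$ only. A quantity is \emph{small} if there is an $a>0$ such that each of its $L^q$ norms is $O(N^{-a})$, uniformly in its indices. The maximum of polynomially many small quantities is small.

Since Eq.~\eqref{eq:cov} creates copies of $\omega$, we allow any fixed number of jointly Gaussian replicas, with covariances proportional to the identity. All bounds are uniform in their correlations. Let $\mathbf x_i^k$ collect $w_i$ and $\tilde y_i^{<k}$ for all replicas. Words are now built from two types of letters.
\begin{itemize}
\item A \emph{spectral letter} is a polynomial in $J$ and $B$, hence a function of $W$. It is \emph{centered} if its average over $\rho$ vanishes. All its entries are then small, by Eq.~\eqref{eq:local}.
\item A \emph{diagonal letter of level $k$} is $\sD=\diag\psi(\mathbf x_i^k)$, where $\psi$ is even and is bounded together with all its derivatives. It is \emph{centered} if $\E\sD_{ii}$ is small.
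\end{itemize}
As in free probability \cite{VDN}, a word is \emph{reduced} if its letters are centered and alternate in type. We will prove the following statement by induction on $k$.

\medskip\noindent
$(\mathrm H_k)$ \ For each diagonal letter of level $k$, $\E\sD_{ii}-\E\sD_{11}$ is small. For one replica, averages of functions of $\mathbf x_i^k$ with polynomially bounded derivatives agree with the reference law up to a small error.
\medskip

Under $(\mathrm H_k)$ each letter of level $k$ is a scalar plus a centered letter. By expanding, and merging neighbors of the same type, we can write any word as a combination of $I$ and reduced words, with bounded coefficients.

\begin{lemma}\label{lem:words}
Assume $(\mathrm H_k)$, and let $M$ be a reduced word of level $k$.
(a) If $M$ contains a spectral letter, its entries are small.
(b) If $M$ contains a diagonal letter, $\|\E M\|$ is small.
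\end{lemma}

\begin{proof}
We use induction on $k$ and, at fixed $k$, on the number of diagonal letters.

(b) After dropping a leading spectral letter, we have $M=\sD M_1$. For unit vectors $u,v$,
\[
\E\,u^\top Mv=\sum_iu_i\Cov\big(\sD_{ii},(M_1v)_i\big)+\text{small}.
\]
Apply Eq.~\eqref{eq:cov}. One derivative falls on $\sD$, and the other on a diagonal letter of $M_1=M'\hat\sD M''$. We obtain boundedly many terms of the form
\begin{equation}\label{eq:bubble}
\E\sum_{i,j}u_i\,a_i\,M'_{ij}\,\Theta_{ij}\,b_j\,v'_j,\qquad v'=M''v .
\end{equation}
Here $a_i$ and $b_j$ are first derivatives of the functions defining $\sD$ and $\hat\sD$, so they are odd. The matrix $\Theta$ is the product of the Jacobian of a field $w^l$ or $\tilde y^l$ with the transpose of another one, and only $\tilde y^l$ with $l<k$ occur. By Eqs.~\eqref{eq:linear} and \eqref{eq:psi}, it is a combination of words of level $k-1$, or a multiple of $I$ if $k=0$. The word $M'$ starts with a spectral letter, so its entries are small by induction.

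Expand $\Theta$ in reduced words. The diagonal ones, including $I$, contribute $O(\E\max_i|M'_{ii}|)$, which is small. In the others, absorb any outer diagonal letters into $a$ and $b$, which remain odd. Then $M'$, $\Theta$ and all their nonempty prefixes have small entries.

Since $a_i$ is odd, $\E a_i=0$, and we can apply Eq.~\eqref{eq:cov} a second time. This produces a new product of Jacobians $\Theta'$, of bounded norm. We omit bounded factors attached to single indices. There are four cases for the second derivative.
\begin{enumerate}
\item It falls on $b_j$. The term is at most $\sum_{ij}|u_iM'_{ij}\Theta_{ij}\Theta'_{ij}v'_j|\lesssim\max|M'_{ij}|$, because the matrix $(|\Theta_{ij}\Theta'_{ij}|)$ has bounded row and column sums.
\item It falls on a diagonal letter of $M'=M^-\sD'M^+$. The term is $\sum_{in}u_iM^-_{in}\Theta'_{in}Y_{in}$, with $Y=\Theta\diag(b_jv'_j)M^{+\top}$.
\item It falls on a diagonal letter of $\Theta$. This is case 2 with $M'$ and $\Theta$ exchanged.
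\item It falls on a diagonal letter of $M''=M^-\sD'M^+$. The term is $\sum_{ij}u_iM'_{ij}\Theta_{ij}Y_{ij}$, with $Y=\Theta'\diag\big((M^+v)_n\big)M^{-\top}$.
\end{enumerate}
In cases 2--4 we have $\|Y\|_F\lesssim1$. Of the other two matrices, one has small entries and the other has rows of bounded norm. By Cauchy--Schwarz the term is small. This proves (b).

(a) Outer diagonal letters are bounded and can be removed. If a single spectral letter remains, we are done. Otherwise $\E M_{ij}$ is small by (b). By Eq.~\eqref{eq:grad}, $|\nabla M_{ij}|$ is bounded by a constant times the largest entry of the proper prefixes of $M$. These are small by induction, and Eq.~\eqref{eq:poinc} concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:C}]
The statement $(\mathrm H_0)$ is trivial. Assume $(\mathrm H_k)$. By Eq.~\eqref{eq:ref}, the letters $\diag(\partial_{\tilde y}\Psi_j)$ with $j\le k$ are centered, and so are the letters $U_{ab}(J)$. Iterating Eqs.~\eqref{eq:linear} and \eqref{eq:psi}, we see that each block of $\nabla\tilde y^j$ or $\nabla\tilde\nu^j$, $j\le k$, is a sum of alternating words in which only the last letter may fail to be centered. That letter is diagonal in the blocks $\partial/\partial w$ and spectral in the blocks $\partial/\partial g$. The first letter is spectral for $\tilde y$ and diagonal for $\tilde\nu$.

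Multiply such a word by the transpose of another one from the same block, and reduce the product starting from the middle. The two middle letters merge into a scalar plus a centered letter. The centered part gives a reduced word, and the scalar part brings the next two letters into contact. If both words start with the same type of letter, the result is therefore a multiple of $I$ plus reduced words that \emph{contain a letter of that type}.

Apply this to $\tilde\nu$. By Eq.~\eqref{eq:cov} and Lemma~\ref{lem:words}(b), $\E\tilde\nu^a\tilde\nu^{b\top}$ is a multiple of $I$ up to a matrix of small norm. The multiple can be read from a diagonal entry, using $(\mathrm H_k)$ and Eq.~\eqref{eq:ref}. Also, $\E\tilde\nu^ag^{b\top}=\E\,\partial\tilde\nu^a/\partial g^b$ is the average of a combination of reduced words that start with a diagonal letter. Hence, for $a,b\le k$,
\begin{equation}\label{eq:white}
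\big\|\E\tilde\nu^a\tilde\nu^{b\top}-(\Sigma+\kappa^2I)_{ab}\,I\big\|\quad\text{and}\quad\big\|\E\tilde\nu^ag^{b\top}\big\|\quad\text{are small.}
\end{equation}

Next apply it to $\tilde y$, for any family of replicas. By Lemma~\ref{lem:words}(a), the diagonal entries of $\nabla\tilde y^a(\omega')\nabla\tilde y^b(\omega)^\top$ equal a deterministic number, independent of the site, plus a small error. The diagonal entries of $\partial\tilde y^a/\partial w^b$ are small, because its reduced words start with a spectral letter. So the Stein kernel of $\mathbf x_i^{k+1}$ differs from $\Cov(\mathbf x_1^{k+1})$ by a small error, and its entries between $w$ and $\tilde y$ are small. Gaussian comparison gives the first part of $(\mathrm H_{k+1})$. For one replica, Eqs.~\eqref{eq:linear}, \eqref{eq:white} and \eqref{eq:local} show that $\tilde y_i^{\le k}$ has covariance $\tilde Q$ up to a small error. This gives the second part.

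Thus Eq.~\eqref{eq:white} holds for $k=K$. By Eq.~\eqref{eq:linear}, $\E s^Ks^{K\top}$ equals, up to a matrix of small norm, the polynomial
\[
\big[H\big(\Sigma+\kappa^2I+(\theta^2-\kappa^2\lambda^2)XX^\top\big)H^\top\big]_{KK}
\]
evaluated at $\lambda=J$. Since $\lambda HX=H-I$, the terms in $\kappa^2$ add up to $\kappa^2[H+H^\top-I]_{KK}=\kappa^2$. Lemma~\ref{lem:smooth} completes the proof.
\end{proof}

\subsection{From one dream to many}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
The coefficients of $\cC_f$ are locally Lipschitz functions of finitely many moments of $f$. Indeed, each step of the recursion is a polynomial operation or a Gaussian average of a smooth function, and such an average is locally Lipschitz in the covariance. So Eq.~\eqref{eq:flow} has a unique maximal solution among continuous functions on the support of $\rho$.

The values $f_t(x)$ all solve the same scalar differential equation, with a polynomial right-hand side and initial condition $x-\alpha$. Hence, on compact time intervals, $f_t$ extends analytically to a neighborhood of the support, and it is strictly increasing.

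Since $\cC_f\ge0$, we have $\partial_tf_t\le1$. Taking the trace in Proposition~\ref{prop:C} gives $\av{\cC_{f_t}(f_t)}=1$. The atom of $\rho$ then forces $\cC_{f_t}(f_t(0))\le1/(1-\alpha)$. Consequently
\[
-\alpha-\frac{\alpha t}{1-\alpha}\le f_t(0)\le f_t(x)\le x_+-\alpha+t ,
\]
and the solution is global.

Let $e_D=\|J^D-f_{\epsilon D/N}(W)\|$, and stop the process when $e_D$ first exceeds $1$. Until then $\|J^D\|\le L$ for a constant $L$. We can write
\[
J^D=J^H+\frac\epsilon N\sum_{d<D}\big[I-C(J^d)\big]+\mathcal M^D ,
\]
where $\mathcal M^D$ is a martingale with increments of norm at most $\epsilon$. Since $(\sigma\sigma^\top)^2=N\sigma\sigma^\top$, its quadratic variation is at most $\epsilon T\max_d\|C(J^d)\|\lesssim\epsilon$. Freedman's inequality and $\epsilon\log N\to0$ give $\max_D\|\mathcal M^D\|\to0$.

Proposition~\ref{prop:C} holds for $f=f_t$ uniformly in $t\le T$, because both matrices in it are equicontinuous in $t$, the first by Lemma~\ref{lem:lip}. The same lemma then gives
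\[
e_D\lesssim o(1)+\frac\epsilon N\sum_{d<D}e_d .
\]
Gr\"onwall's inequality yields $\max_De_D\to0$. In particular the process is not stopped.
\end{proof}

\section{Analytical characterization of the stabilities}

\subsection{Removing one memory}

Fix $\xi=\xi^\mu$. A superscript $\mu$ on a matrix means that it is built from $W^\mu=W-\xi\xi^\top/N$, so that it is independent of $\xi$. The Sherman--Morrison formula gives
\begin{equation}\label{eq:SM}
G=G^\mu+\frac\phi NG^\mu\xi\xi^\top G^\mu,\qquad G\xi=\phi\,G^\mu\xi,\qquad
\phi=\frac1{1-\xi^\top G^\mu\xi/N}=1+\frac{\xi^\top G\xi}N .
\end{equation}
The last expression shows that $\phi$ is bounded on $\Gamma$. By Hoeffding's inequality, $(Y\xi)_i\prec\|Y\|$ for any $Y$ independent of $\xi$. Insert Eq.~\eqref{eq:SM} in the contour formula \eqref{eq:local}. If $a,b\prec1$ on $\Gamma$ and at $0$, we obtain for such $Y$
\begin{equation}\label{eq:loo}
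(b(W)\xi)_i\prec1,\qquad \big(a(W)-a(W^\mu)\big)_{ij}\prec N^{-1},\qquad \big(a(W)\,Y\,b(W)\xi\big)_i\prec\|Y\| .
\end{equation}
For the last bound, note that $(G(\zeta)YG(\zeta')\xi)_i$ is a bounded combination of
\[
\big(G^\mu(\zeta)YG^\mu(\zeta')\xi\big)_i\qquad\text{and}\qquad (G^\mu(\zeta)\xi)_i\;\xi^\top G^\mu(\zeta)YG^\mu(\zeta')\xi/N .
\]
These estimates and those below are uniform in $\zeta$ and in time, by union bounds over polynomially fine grids.

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
A change $Y$ of the couplings changes the fields by at most $\|Y\|$ in root mean square, and it changes each row norm by at most $\|Y\|$. So we may assume that $J=f(W)$ with $f$ a polynomial. The same remark and a finite net give the uniformity.

The Hanson--Wright inequality \cite{RV} and the local law show that $\phi(\zeta)$ is deterministic up to $O_\prec(N^{-1/2})$. By Eqs.~\eqref{eq:local} and \eqref{eq:SM}, each entry of $f(W)\xi$ is within $O_\prec(N^{-1/2})$ of that of $A\xi$, where $A$ is a fixed function of $W^\mu$, analytic near the band. By Eq.~\eqref{eq:local} there are numbers $a_1,a_2$ such that $A_{ij}-a_1\delta_{ij}$ and $(A^2)_{ij}-a_2\delta_{ij}$ are $O_\prec(N^{-1/2})$.

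Now $\xi_i(A\xi)_i=A_{ii}+\xi_i\sum_{j\ne i}A_{ij}\xi_j$. By the central limit theorem, these variables at two distinct sites converge to independent Gaussians of mean $a_1$ and variance $a_2-a_1^2$. Their empirical distribution therefore converges in probability for each $\mu$, and hence also after averaging over $\mu$.

The numbers $a_1$ and $a_2$ are the limits of $\xi^\top f(W)\xi/N$ and $|f(W)\xi|^2/N$. Averaging over $\mu$ gives $a_1=\lim\operatorname{tr}(Wf(W))/P=m$, and likewise $a_2=m^2+v$. Finally, $(J^2)_{ii}\to\av{f^2}$ uniformly in $i$.
\end{proof}

\subsection{Exact storage by one-step dreaming}

An error of operator norm $o(1)$ could still destabilize some of the $NP$ spins. To prove Theorem~\ref{thm:one} we must therefore follow the first correction to the spectral flow.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
\emph{Reference flow.} For $0\le c\le\log N$, at time $t=t(c)$, let
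\[
F=\gamma\,\big(k_c(W)-\av{k_c}\big),\qquad m_2=\gamma^2\Var_\rho(k_c),\qquad n=\gamma/(1+c).
\]
From $\partial_ck_c=-k_c^2$ and $\gamma'=2\av{k_c}\gamma$ we get $dF/dc=-(F^2-m_2)/\gamma$. Since $dt/dc=\pi m_2/(2\gamma)$,
\begin{equation}
dF/dt=-\tfrac2\pi\,(F^2/m_2-I).
\end{equation}
The function $k_c$ vanishes on the atom and is of order $1/(1+c)$ on the band. Thus $\|F\|\lesssim n$, $m_2$ is of order $n^2$, and
\begin{equation}\label{eq:rate}
\int_0^{t(c)}dt/n\lesssim\log(1+c).
\end{equation}
Also $\gamma\lesssim(1+c)^{2\alpha}$, so $t(\log N)\lesssim\log N$. Hence $n$, $1/n$, $t$, and any Gr\"onwall factor with rate $O(1/n)$ are bounded by powers of $\log N$. They can be absorbed in $\prec$.

\emph{The drift.} By the arcsine law for Gaussian signs, $C(J)_{ij}=\frac2\pi\arcsin R_{ij}$, where $R_{ij}=(J^2)_{ij}/\sqrt{(J^2)_{ii}(J^2)_{jj}}$. We write
\[
I-C(J)=-\tfrac2\pi(R-I)+\Phi(J),
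\]
where $\Phi$ has zero diagonal and off-diagonal entries $-\frac2\pi(\arcsin R_{ij}-R_{ij})$.

Consider the ball $\|J-F\|\le N^{-1/3}$. There $(J^2)_{ij}-m_2\delta_{ij}\prec N^{-1/3}$ by Eq.~\eqref{eq:local}. So the first two derivatives of $J\mapsto R$ are $O(1/n)$ and $O(1/n^2)$ in operator norm, and $R_{ij}\prec N^{-1/3}$ for $i\ne j$. Passing through the Frobenius norm,
\begin{equation}\label{eq:Phi}
\|\Phi(J)-\Phi(J')\|\prec N^{-2/3}\sqrt N\,\|J-J'\|=N^{-1/6}\|J-J'\| .
\end{equation}
Let $Z$ have zero diagonal and off-diagonal entries $Z_{ij}=-[(F^2)_{ij}/m_2]^3/(3\pi)$. Bounding norms by row sums gives $\|Z\|\prec N^{-1/2}$ and $\|\Phi(F)-Z\|\prec N^{-1}$. It follows that on the ball $C(J)$ is bounded, and it is Lipschitz with constant $O(1/n)$.

\emph{First correction.} Define $E(t)$ by $E(0)=0$ and the linear equation
\begin{equation}\label{eq:E}
\begin{aligned}
\frac{dE}{dt}&=-\frac2{\pi m_2}\big(FE+EF+\Lambda F^2+F^2\Lambda\big)+Z,\\
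\Lambda&=-\frac1{2m_2}\diag\big(F^2-m_2+FE+EF\big),
\end{aligned}
\end{equation}
where $\diag$ keeps the diagonal part. Equations~\eqref{eq:local} and \eqref{eq:rate} give $\|E\|,\|\Lambda\|\prec N^{-1/2}$. Expanding the normalization in $R$, we find
\[
R(F+E)=\big(F^2+FE+EF+\Lambda F^2+F^2\Lambda\big)/m_2+O_\prec(N^{-1}).
\]
By Eq.~\eqref{eq:Phi}, $F+E$ therefore solves $dJ/dt=I-C(J)$ up to a term of norm $O_\prec(N^{-2/3})$.

We now repeat the stopping argument of Theorem~\ref{thm:flow}, inside the ball. The martingale is $O_\prec(\sqrt\epsilon)=O_\prec(N^{-2/3})$. The initial error and the discretization error are $O_\prec(1/N)$. Hence
\begin{equation}\label{eq:JFE}
\|J^D-F-E\|\prec N^{-2/3},
\end{equation}
and this remainder changes each field $(J^D\xi)_i$ by only $O_\prec(N^{-1/6})$.

\emph{The correction does not affect the fields.} Define $E^\mu,\Lambda^\mu,Z^\mu$ from $W^\mu$, with the same scalars $c,\gamma,m_2$. By Eq.~\eqref{eq:loo}, the entries of $F-F^\mu$ and of $F^2-(F^\mu)^2$ are $O_\prec(1/N)$. So these matrices have Frobenius norm $O_\prec(1)$, their diagonal parts have Frobenius norm $O_\prec(N^{-1/2})$, and $\|Z-Z^\mu\|_F\prec N^{-1}$.

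Subtract the two copies of Eq.~\eqref{eq:E}. The terms linear in $E-E^\mu$ have Frobenius norm $O(\|E-E^\mu\|_F/n)$. All other terms have Frobenius norm $O_\prec(N^{-1/2})$, because $\|E^\mu\|,\|\Lambda^\mu\|\prec N^{-1/2}$. Gr\"onwall's inequality gives
\begin{equation}\label{eq:Emu}
\|E-E^\mu\|_F\prec N^{-1/2},\qquad\|\Lambda-\Lambda^\mu\|_F\prec N^{-1/2}.
\end{equation}

The matrices $F(t)$ commute, so Duhamel's formula reads
\[
E(t)=\int_0^t\mathcal U\Big[Z-\frac2{\pi m_2}(\Lambda F^2+F^2\Lambda)\Big](t')\;\mathcal U\,dt',\qquad
\mathcal U=\exp\Big(-\int_{t'}^t\frac{2F}{\pi m_2}\,dt''\Big).
\]
By Eq.~\eqref{eq:rate}, $\mathcal U$ is a function of $W$ that is $O_\prec(1)$ on $\Gamma$ and at $0$. Thus $E\xi$ is an integral of terms $a(W)Yb(W)\xi$, with $Y=\Lambda$ or $Y=Z$, and with $a,b$ as in Eq.~\eqref{eq:loo}. If $Y$ is replaced by $Y^\mu$, the entries of such a term are $O_\prec(N^{-1/2})$ by Eq.~\eqref{eq:loo}. The replacement changes each entry by at most
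\[
\|a(W)\|\,\|\Lambda-\Lambda^\mu\|_F\,\|b(W)\xi\|_\infty\qquad\text{or}\qquad\|a(W)\|\,\|Z-Z^\mu\|\,|b(W)\xi| ,
\]
and both are $O_\prec(N^{-1/2})$. We conclude that $(E\xi^\mu)_i\prec N^{-1/2}$ for all $i,\mu$.

\emph{Conclusion.} Take $c=\log N$. With $u=(I+cW^\mu)^{-1}\xi$,
\[
F\xi=\frac\gamma c\Big[\big(1-c\av{k_c}\big)\,\xi-\frac{u}{1+c\,\xi^\top u/N}\Big].
\]
The following two bounds hold for all $\mu$ with probability tending to one. First, $\|u\|_\infty\lesssim\sqrt{\log N}$ by Hoeffding's inequality. Second, $\xi^\top u$ is at least the squared norm of the projection of $\xi$ on $\ker W^\mu$, which exceeds $(1-\alpha)N/2$ by the Hanson--Wright inequality. The entries of the last term in the bracket are therefore $O(1/\sqrt{\log N})$.

Moreover, $c\av{k_c}\to\alpha$ and $c^2\Var_\rho(k_c)\to\alpha(1-\alpha)$. Using Eq.~\eqref{eq:JFE}, we obtain uniformly in $i$ and $\mu$
\[
\xi_i^\mu(J^D\xi^\mu)_i=\frac\gamma c\,[1-\alpha+o(1)],\qquad
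\big((J^D)^2\big)_{ii}=\frac{\gamma^2}{c^2}\,[\alpha(1-\alpha)+o(1)] .
\]
Substituting in the definition of $\Delta_i^\mu$ proves the theorem.
\end{proof}

\section{Conclusions}

For noisy binary dreams of any fixed length, the spectral description of Hebbian Unlearning proposed in Ref.~\cite{BCMM} is exact in the thermodynamic limit. The spin dynamics enters only through the polynomial $\cC_f$, which is computed from a single-spin problem and determines the spectrum and the stabilities at all times. For one-step dreams the flow can be followed until the band is nearly flat, and all the memories become fixed points at every load below one.

Two questions remain open. Our constants deteriorate as the dreams become longer and less noisy, so Theorem~\ref{thm:flow} does not cover the original prescription, in which the noiseless network relaxes all the way to a fixed point. Also, Theorem~\ref{thm:one} controls the stabilities, but it does not determine the size of the basins of attraction.

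\begin{thebibliography}{99}
\bibitem{Hopfield} J. J. Hopfield, Proc. Natl. Acad. Sci. USA \textbf{79}, 2554 (1982).
\bibitem{AGS} D. J. Amit, H. Gutfreund, and H. Sompolinsky, Ann. Phys. \textbf{173}, 30 (1987).
\bibitem{PGD} L. Personnaz, I. Guyon, and G. Dreyfus, J. Physique Lett. \textbf{46}, L359 (1985).
\bibitem{KS} I. Kanter and H. Sompolinsky, Phys. Rev. A \textbf{35}, 380 (1987).
\bibitem{HFP} J. J. Hopfield, D. I. Feinstein, and R. G. Palmer, Nature \textbf{304}, 158 (1983).
\bibitem{vH} J. L. van Hemmen, L. B. Ioffe, R. K\"uhn, and M. Vaas, Physica A \textbf{163}, 386 (1990).
\bibitem{BVMRZ} M. Benedetti, E. Ventura, E. Marinari, G. Ruocco, and F. Zamponi, J. Chem. Phys. \textbf{156}, 104107 (2022).
\bibitem{BCMM} M. Benedetti, L. Carillo, E. Marinari, and M. M\'ezard, \emph{Eigenvector dreaming}, arXiv:2308.13445.
\bibitem{PS} A. Yu. Plakhov and S. A. Semenov, J. Phys. I France \textbf{4}, 253 (1994).
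\bibitem{DYD} V. S. Dotsenko, N. D. Yarunin, and E. A. Dorotheyev, J. Phys. A \textbf{24}, 2419 (1991).
\bibitem{FAB} A. Fachechi, E. Agliari, and A. Barra, Neural Networks \textbf{112}, 24 (2019).
\bibitem{Stojnic} M. Stojnic, \emph{Capacity of dreaming Hopfield dynamics -- an RDT view}, arXiv:2612.07754.
\bibitem{Nokura} K. Nokura, J. Phys. A \textbf{29}, 3871 (1996).
\bibitem{TTK} S. Takeuchi, T. Takahashi, and Y. Kabashima, \emph{Analysis of the Hopfield model incorporating the effects of unlearning}, arXiv:2602.08428.
\bibitem{Day} L. Serricchio \emph{et al.}, Neural Networks \textbf{186}, 107216 (2025).
\bibitem{OCW} M. Opper, B. \c{C}akmak, and O. Winther, \emph{A theory of solving TAP equations for Ising models with general invariant random matrices}, arXiv:1509.01229.
\bibitem{MaPing} J. Ma and L. Ping, IEEE Access \textbf{5}, 2020 (2017).
\bibitem{Clark} D. G. Clark, \emph{Linear equivalence of nonlinear recurrent neural networks}, arXiv:2604.23489.
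\bibitem{ALF} E. Agliari, D. Luongo, and A. Fachechi, \emph{A spectral approach to Hebbian-like neural networks}, arXiv:2401.16114.
\bibitem{BEKYY} A. Bloemendal, L. Erd\H{o}s, A. Knowles, H.-T. Yau, and J. Yin, Electron. J. Probab. \textbf{19}, no.~33 (2014).
\bibitem{Pisier} G. Pisier, in \emph{Probability and Analysis}, Lecture Notes in Mathematics Vol.~1206 (Springer, 1986), p.~167.
\bibitem{NP} I. Nourdin and G. Peccati, \emph{Normal Approximations with Malliavin Calculus} (Cambridge University Press, 2012).
\bibitem{Tropp} J. A. Tropp, Electron. Commun. Probab. \textbf{16}, 262 (2011).
\bibitem{BB} R. Bauerschmidt and T. Bodineau, J. Funct. Anal. \textbf{276}, 2582 (2019).
\bibitem{VDN} D. Voiculescu, K. Dykema, and A. Nica, \emph{Free Random Variables} (American Mathematical Society, 1992).
\bibitem{RV} M. Rudelson and R. Vershynin, Electron. Commun. Probab. \textbf{18}, no.~82 (2013).
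\end{thebibliography}

\end{document}
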